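\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the elliptic stochastic quantization\\
of the exponential model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albeverio, De Vecchi and Gubinelli showed that the elliptic SPDE on $\R^4$
with white noise and Wick exponential non-linearity has a unique solution,
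whose trace on a plane is the Euclidean invariant H{\o}egh-Krohn field. Their
argument rests on a dimensional reduction principle obtained by supersymmetry.
We give a short proof of the whole result, the reduction principle included.
The latter follows from the translation invariance of white noise and from the
relation $[\Delta,x_i]=2\partial_i$. The proof covers every subcritical charge
$\sigma^2<8\pi$. For regularized noise it gives the reduction formula whenever
the second derivative of the potential stays above an explicit negative
threshold. A counterexample shows that this threshold cannot be lowered, so
that the formula does not hold for all quasi convex potentials.
\end{abstract}

\noindent\textbf{A.M.S. subject classification:} 60H17, 60H07, 81T08

\noindent\textbf{Keywords:} dimensional reduction, elliptic SPDEs, Ward
identity, multiplicative chaos, H{\o}egh-Krohn model

\tableofcontents

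\section{Introduction}

A scalar Euclidean field in $d$ dimensions is described by a probability
measure on distributions which is formally proportional to
$e^{-S(\varphi)}\mathcal{D}\varphi$, with
\[
S(\varphi)=\int_{\R^d}\Big(\tfrac12|\nabla\varphi|^2+\tfrac12m^2\varphi^2
+V(\varphi)\Big)\dd z,\qquad m>0 .
\]
In stochastic quantization one studies this measure through an SPDE which has
it as a marginal. The usual choice is a Langevin equation, but Parisi and
Sourlas~\cite{PS79} predicted that an elliptic equation in two more variables
serves as well. If
\[
(m^2-\Delta)\phi+V'(\phi)=\xi,\qquad (x,z)\in\R^2\times\R^d,
\]
with $\xi$ a white noise, then the law of $\phi(0,\cdot)$ should be
proportional to $e^{-4\pi S}$. This is called dimensional reduction.

The prediction came from a supersymmetric functional integral, which Klein,
Landau and Perez~\cite{KLP} studied rigorously. Albeverio, De Vecchi and
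Gubinelli~\cite{ADG20} completed that analysis and connected it with the SPDE
for $d=0$. They use anticipating transformations of Wiener space, fermionic
fields and superfields, and they remark that an elementary argument without
supersymmetry seemed to exist only for the linear equation. As far as we know,
all later rigorous results on the reduction of non-linear elliptic SPDEs rely
on~\cite{ADG20}.

The same authors treated $d>0$ in~\cite{ADG21}. They first lift the result
of~\cite{ADG20} to equations with a noise regularized in $z$, by Galerkin and
periodic approximations. They then reach their main theorem, on the model
$\exp(\sigma\varphi)_2$ of~\cite{HK,AHK}, that is $V(\phi)={:}e^{\alpha\phi}{:}$
and $\sigma=\alpha/\sqrt{4\pi}$. It says that for
$|\alpha|<4\pi(8-4\sqrt3)^{1/2}$ the singular equation on $\R^4$ has a unique
solution, that this solution is the limit of the regularized ones and satisfies
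dimensional reduction, and that the infinite volume limit exists and is
Euclidean invariant (Theorems~25, 35, 37 and Proposition~36 of~\cite{ADG21}; we
use the numbering of the arXiv version). Barashkov and De Vecchi~\cite{BDV}
later treated the sinh-Gordon model for $|\alpha|<4\pi$ by lattice
approximation, and Gubinelli, Hofmanov\'a and Rana~\cite{GHR} derived the decay
of correlations from the equation. For the parabolic equation on the torus the
range $\sigma^2<8\pi$ was reached by Hoshino, Kawabi and Kusuoka~\cite{HKK},
and with charges of both signs by Chevyrev and Hofstetter~\cite{CH}.

\medskip

The aim of this paper is a direct proof of the theorem on the exponential
model. It is Theorem~\ref{th:main} below, and it holds in the larger range
$|\alpha|<4\sqrt2\pi$, that is $\sigma^2<8\pi$. No result of~\cite{ADG20}
or~\cite{ADG21} is used. The classical facts on which we rely are stated in
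Appendix~\ref{app}.

In Section~\ref{sec:reg} we prove the reduction for regularized noise
(Theorem~\ref{th:reg}). We translate the noise and compute the derivative of a
correlation in two ways, once from the equation and once from the chaos
expansion. The resulting identity shows that a certain expectation does not
depend on the coupling constant. There are no determinants or anticommuting
variables. Since the variable $z$ plays no role in the computation, Galerkin
approximations, periodizations and tightness arguments are not needed either.

In Section~\ref{sec:exp} we remove the cut-offs. The point is that a bounded
monotone function of the remainder belongs to $H^1_{\mathrm{loc}}$, and this is
enough to multiply it with the Wick exponential. One stability lemma then gives
existence, the convergence of the approximations and the infinite volume limit.

Section~\ref{sec:counter} explains why Theorem~\ref{th:reg} assumes a lower
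bound on $V''$. In \cite[Theorem~8]{ADG21} and \cite[Theorem~1]{ADG20} the
regularized formula is asserted for some weak solution whenever $V$ is ``quasi
convex'', a class which contains all positive smooth $V$ that are constant
outside a compact set. We do not prove the statement in that generality:
Theorem~\ref{th:counter} shows that it is false, and that our bound on $V''$
cannot be lowered. This does not affect the exponential model. The result on
$P(\varphi)_2$ in \cite[Theorem~43]{ADG21} is deduced there from the quasi
convex case, and we make no claim about it.

\medskip

Several ideas come from earlier work. Proving the reduction by an interpolation
with vanishing derivative goes back to Cardy~\cite{Cardy}; see
also~\cite{KLP,LPT}. Lemma~\ref{lem:ward} is a counterpart of the superrotation
Ward identities of the physics literature, for which see~\cite{TT}. The
Malliavin derivative of the solution is used in~\cite{GHR}. In
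Section~\ref{sec:exp} we use the decomposition of~\cite{DPD} and the positivity
of the Wick exponential, as in~\cite{Garban}. From~\cite{ADG21} we keep the
function spaces, the sign of the remainder and the idea of the uniqueness
proof. Our exponents, the product by duality and the stability under weak
convergence have parabolic counterparts in~\cite{HKK,CH}. The energy bound of
Lemma~\ref{lem:comp} is modelled on the truncation estimates for equations with
measure data~\cite{BG}. What we believe to be new is the derivation of the
reduction without supersymmetry, the full range of charges for the elliptic
equation, and the counterexample.

\section{Dimensional reduction for a regularized noise}\label{sec:reg}

\subsection{Setting and statement}

Let $M$ be a manifold with a positive Radon measure $\mathrm{d}z$, and let
$\xi$ be a white noise on $\R^2\times M$. We write $\langle\cdot,\cdot\rangle$
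and $\|\cdot\|$ for the scalar product and the norm of
$\cH=L^2(\R^2\times M)$. We study the equation
\begin{equation}\label{eq:spde}
(m^2-\Delta_x+\fL)\phi+\A^2[f(x)g(z)V'(\phi)]=\A\xi
\end{equation}
under the following assumptions.

\begin{description}
\item[Hypothesis H$f$.] We have $f(x)=\tilde f(|x|^2)$, where
$\tilde f\in C^1(\R_+)$ is non-increasing and $\tilde f(0)=1$. Both $f$ and
$f'(x):=\tilde f'(|x|^2)$ decay exponentially. Thus $\nabla f=2xf'$ and
$\int f'\dd x=-\pi$.

\item[Hypothesis H$g$.] The function $g\ge0$ is continuous and has compact
support in $M$.

\item[Hypothesis H$\A$.] The operators $\fL\ge0$ and $\A$ are self-adjoint on
$L^2(M)$ and commute. Moreover $\A$ is bounded and
$\A h(z)=\int_M\mathfrak{k}_zh$ for a continuous map
$z\mapsto\mathfrak{k}_z\in L^2(M)$.

\item[Hypothesis H$V$.] The function $V\ge0$ is $C^2$, $V'$ grows at most
exponentially, and $V''\ge-\theta$ for some $\theta\ge0$ with
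\[
\theta\,\|g\|_\infty\|\A\|^2<\lambda_f:=\inf_{h\in H^1(\R^2)}
\frac{\int(|\nabla h|^2+m^2h^2)\dd x}{\int fh^2\dd x}.
\]
Note that $\lambda_f\ge m^2$, and that convex potentials correspond to
$\theta=0$.
\end{description}

Let $P=m^2-\Delta_x+\fL$, and let $\cD\subset\cH$ be its domain, with norm
$\|P\cdot\|$. We abbreviate $v(x,\cdot)$ to $v(x)$. Since
$\cD\subset H^2(\R^2;L^2(M))\subset C_b(\R^2;L^2(M))$, we have
\begin{equation}\label{eq:sup}
|\A v(x,z)|\lesssim\|v(x)\|_{L^2(M)}\lesssim\|Pv\|
\end{equation}
for $x\in\R^2$ and $z$ in a compact set. The linear equation is solved by
$X=\A P^{-1}\xi$, that is $X(x,z)=\xi(P^{-1}(\delta_x\otimes\mathfrak{k}_z))$.
This Gaussian field is continuous in mean square and stationary in $x$. The
covariance of $X(0)$ is
\begin{equation}\label{eq:cov}
\A^2\int_{\R^2}(|k|^2+m^2+\fL)^{-2}\frac{\mathrm{d}k}{(2\pi)^2}
=\frac1{4\pi}\A^2(m^2+\fL)^{-1}.
\end{equation}
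We put
\[
\V(\omega)=\int_MgV(\omega)\dd z,\qquad N(\phi)=\A[gV'(\phi)],\qquad
\Upsilon_f(\phi)=\exp\Big(4\int_{\R^2}f'(x)\V(\phi(x))\dd x\Big).
\]

\begin{definition}\label{def:sol}
A weak solution of~\eqref{eq:spde} is a field $\phi=X+\A v$, where $\xi$ and
the $\cD$-valued random variable $v$ are defined on some probability space and
satisfy
\begin{equation}\label{eq:v}
Pv+fN(\phi)=0 .
\end{equation}
The solution is strong if $v$ is a measurable function of $\xi$.
\end{definition}

\begin{theorem}\label{th:reg}
Under the four hypotheses above equation~\eqref{eq:spde} has a pathwise unique
solution $\phi$. It is strong, and for every bounded Borel function $F$ on
$L^2_{\mathrm{loc}}(M)$
\begin{equation}\label{eq:red}
\E\big[F(\phi(0))\,\Upsilon_f(\phi)\big]
=\E\big[F(X(0))\,e^{-4\pi\V(X(0))}\big].
\end{equation}
\end{theorem}

\begin{remark}
Hypothesis H$\A$ covers both settings of~\cite[Section~2]{ADG21}. For discrete
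spectrum take $\mathfrak{k}_z=\sum_j\sigma_jH_j(z)H_j$, and for convolution
with an even kernel $\mathfrak{a}$ take $\mathfrak{k}_z=\mathfrak{a}(z-\cdot)$.
The normalization $f(0)=1$ is implicit there. The condition $\Delta f\le b^2f$
imposed there gives $r|\partial_rf|\le b^2\int_r^\infty\rho f\dd\rho$, hence the
decay of $f'$. The weak solutions of~\cite{ADG21} are the laws of $P\phi$ with
$\phi$ as in Definition~\ref{def:sol}. By~\eqref{eq:cov}, and by the case
$F=1$, the right-hand side of~\eqref{eq:red} is the quantity
$Z_f\int F\dd\kappa$ of that paper.
\end{remark}

The lower bound on $V''$ enters through one inequality. If $\phi_j=X+\A v_j$
and $w=v_1-v_2$, then
\begin{equation}\label{eq:mono}
\|P^{1/2}w\|^2+\langle fN(\phi_1)-fN(\phi_2),w\rangle\ge c\,\|P^{1/2}w\|^2,
\qquad c=1-\theta\|g\|_\infty\|\A\|^2/\lambda_f>0 .
\end{equation}
This proves uniqueness. The inequality remains true when $f$ is replaced by
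$tf(\cdot-a)$, with $t\in[0,1]$ and $a\in\R^2$.

\subsection{A Ward identity}

Let $D$ be the Malliavin derivative, $\partial_i=\partial/\partial x_i$, and
$\tau_a\xi(x,z)=\xi(x+a,z)$. The first lemma is the familiar formula for the
generator of translations in Fock space.

\begin{lemma}\label{lem:gauss}
If $\Phi,\Psi\in\mathbb{D}^{1,2}$ and $\E\|\partial_iD\Psi\|^2<\infty$, then
\[
\partial_{a_i}\E[\Phi(\xi)\Psi(\tau_a\xi)]\big|_{a=0}
=-\E\langle D\Phi,\partial_iD\Psi\rangle .
\]
\end{lemma}

\begin{proof}
Let $\varphi_n,\psi_n$ be the symmetric chaos kernels of $\Phi,\Psi$. The
expectation on the left is
$\sum_nn!\langle\varphi_n,\psi_n(\cdot-a,\dots,\cdot-a)\rangle$. By symmetry
the derivative of the $n$-th term is
$-n\,n!\langle\varphi_n,(\partial_i\psi_n)(\cdot-a,\dots,\cdot-a)\rangle$,
where $\partial_i$ acts on the first argument only. The series of derivatives
converges uniformly, because $\sum n\,n!\|\varphi_n\|^2=\E\|D\Phi\|^2$ and
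$\sum n\,n!\|\partial_i\psi_n\|^2=\E\|\partial_iD\Psi\|^2$. At $a=0$ its sum is
the right-hand side.
\end{proof}

In the rest of this subsection we assume that $V''$ is bounded.

\begin{lemma}\label{lem:diff}
Equation~\eqref{eq:v} with the cut-off $tf(\cdot-a)$ has a strong solution
$\phi_{t,a}=X+\A v_{t,a}$, and each moment of $\|Pv_{t,a}\|$ is bounded
uniformly in $t\in[0,1]$ and $a$. Almost surely $v_{t,a}\in\cD$ is a $C^1$
function of $t$, of $a$ and of a shift $\xi\mapsto\xi+h$ with $h\in\cH$. At
$a=0$, writing $\phi=\phi_{t,0}$ and $N=N(\phi)$, we have
\begin{equation}\label{eq:der}
\partial_h\phi=\A Gh,\qquad \partial_t\phi=-\A G(fN),\qquad
\partial_{a_i}\phi=2t\,\A G(x_if'N).
\end{equation}
Here $G$ is the inverse of the self-adjoint operator
$L=P+t\A fgV''(\phi)\A$, and the norm of $G:\cH\to\cD$ has a deterministic
bound.
\end{lemma}

\begin{proof}
By~\eqref{eq:mono} the functional
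$\frac12\|P^{1/2}v\|^2+t\int f(x-a)\V(X(x)+\A v(x))\dd x$ is strongly convex on
the domain of $P^{1/2}$. Its minimizer $v$ solves the equation. Taking $v_2=0$
in~\eqref{eq:mono} gives $\|P^{1/2}v\|\lesssim\|f(\cdot-a)N(X)\|$. Since $V'$
is Lipschitz, the equation gives the same bound for $\|Pv\|$, and the moment
bounds follow.

By~\eqref{eq:sup} and dominated convergence,
$Pv+tf(\cdot-a)N(X+\A P^{-1}h+\A v)\in\cH$ is a $C^1$ function of $v\in\cD$,
$t$, $a$ and $h$. Its derivative in $v$ is a bounded perturbation of $P$ and is
at least $cP$, so it is an isomorphism from $\cD$ to $\cH$ with deterministic
bounds. The implicit function theorem gives the remaining claims.
\end{proof}

Let $F$ be a $C^1_b$ function of finitely many integrals $\int_M\omega h_j$,
with $h_j\in C_c(M)$. We interpolate between the two sides of~\eqref{eq:red} by
means of the bounded functional
\[
\Phi_t(\phi)=F(\phi(0))\exp\Big(-4\pi(1-t)\V(\phi(0))
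+4t\int f'(x)\V(\phi(x))\dd x\Big).
\]
We write $\Phi=\Phi_t(\phi_{t,0})$. For $k\in\cD$ we denote by $\Phi'[k]$ the
derivative of $\Phi_t$ at $\phi_{t,0}$ in the direction $\A k$. Observe that
\begin{equation}\label{eq:vanish}
\Phi'[k]=4t\,\Phi\,\langle f'N,k\rangle\qquad\text{if }k(0)=0 .
\end{equation}
By~\eqref{eq:sup} and Lemma~\ref{lem:diff}, all moments of
$\V(\phi_{t,a}(x))$, of $\|N(\phi_{t,a})(x)\|_{L^2(M)}$ and of the norm of
$\Phi'$ in $\cD^*$ are bounded uniformly in $x,t,a$. This justifies the
differentiations under the expectation below. By~(G1) it also shows that the
functionals to which we apply Lemma~\ref{lem:gauss} satisfy its assumptions.

\begin{lemma}\label{lem:ward}
Let $b\in C^1(\R^2;\R^2)$ decay exponentially together with its gradient. Then
\begin{equation}\label{eq:ward}
\E\,\Phi'\big[G((x\cdot b)N)\big]
=2\,\E\Big[\Phi\int\operatorname{div}b(x)\,\V(\phi(x))\dd x\Big].
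\end{equation}
\end{lemma}

\begin{proof}
Fix $i\in\{1,2\}$ and put $\Psi=\int b_i(x)\V(\phi(x))\dd x$.
By~\eqref{eq:der} we have $\langle D\Phi,h\rangle=\Phi'[Gh]$ and
$D\Psi=\zeta:=G(b_iN)$. By uniqueness, the solution driven by $\tau_a\xi$ is
$\phi_{t,a}(\cdot+a)$, so that
\[
\Psi(\tau_a\xi)=\int b_i(x-a)\V(\phi_{t,a}(x))\dd x .
\]
We differentiate this with~\eqref{eq:der} and compare with
Lemma~\ref{lem:gauss}. The result is
\begin{equation}\label{eq:two}
\E\Big[\Phi\Big(2t\langle f'N,x_i\zeta\rangle
-\int\partial_ib_i(x)\,\V(\phi(x))\dd x\Big)\Big]
=-\E\,\Phi'[G\partial_i\zeta].
\end{equation}
The decay of $b$ and $f$ gives $x_iP\zeta\in\cH$, and then a Fourier transform
in $x$ shows that $x_i\zeta\in\cD$. The only part of $L$ which does not commute
with $x_i$ is $-\Delta_x$. Hence $L(x_i\zeta)=x_ib_iN-2\partial_i\zeta$, that
is
\[
-G\partial_i\zeta=\tfrac12x_i\zeta-\tfrac12G(x_ib_iN).
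\]
Since $x_i\zeta$ vanishes at $x=0$, formula~\eqref{eq:vanish} gives
$\frac12\Phi'[x_i\zeta]=2t\Phi\langle f'N,x_i\zeta\rangle$. This cancels the
first term of~\eqref{eq:two}. Summing what remains over $i$ we
get~\eqref{eq:ward}.
\end{proof}

\subsection{Interpolation in the coupling constant}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
Suppose first that $V''$ is bounded. In~\eqref{eq:ward} take
$b=xf/(|x|^2+\eps)$. As $\eps\to0$ we have $x\cdot b\uparrow f$ and
\[
\operatorname{div}b=\frac{2|x|^2f'}{|x|^2+\eps}
+\frac{2\eps f}{(|x|^2+\eps)^2}\longrightarrow2f'+2\pi\delta_0
\]
against bounded continuous functions, such as $x\mapsto\E[\Phi\V(\phi(x))]$.
Therefore
\[
\E\Big[\Phi\Big(4\pi\V(\phi(0))+4\int f'(x)\V(\phi(x))\dd x\Big)
-\Phi'[G(fN)]\Big]=0 .
\]
By~\eqref{eq:der} the left-hand side is
$\frac{\mathrm{d}}{\mathrm{d}t}\E\,\Phi_t(\phi_{t,0})$. Equating the values at
$t=1$ and $t=0$ gives~\eqref{eq:red} for our cylinder functions $F$, hence for
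all $F$.

For general $V$ we use the Moreau--Yosida approximation
$V_n(y)=\min_w[V(w)+\frac n2(y-w)^2]$, with $n>2\theta$. The minimizer solves
$w+V'(w)/n=y$, and $V_n'(y)=V'(w)=n(y-w)$. It follows that
\[
0\le V_n\le V,\qquad |V_n'|\le2|V'|,\qquad
-\frac{n\theta}{n-\theta}\le V_n''\le n,
\]
and that $V_n\to V$ and $V_n'\to V'$ locally uniformly. For large $n$ the first
part applies to $V_n$, with a constant in~\eqref{eq:mono} independent of $n$.
Let $\phi_n=X+\A v_n$ be the solutions.

We now argue for a fixed realization of $X$. By~\eqref{eq:mono},
$\|P^{1/2}v_n\|\lesssim\|fgV'(X)\|$, so the functions
$x\mapsto\|v_n(x)\|_{L^2(M)}$ are bounded in $H^1(\R^2)$. By Trudinger's
inequality, $\int f\exp(K\|v_n(x)\|_{L^2(M)})\dd x$ is bounded in $n$ for every
$K$. With the first inequality in~\eqref{eq:sup} and Cauchy--Schwarz, this
bounds $\|Pv_n\|\lesssim\|fgV'(\phi_n)\|$. Thus $\phi_n-X$ is uniformly bounded
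on $\R^2\times\operatorname{supp}g$. By~\eqref{eq:mono} and dominated
convergence,
\[
\|P^{1/2}(v_n-v_k)\|\lesssim\|fg(V_n'-V_k')(\phi_n)\|\to0
\qquad(n,k\to\infty).
\]
Let $v$ be the limit and $\phi=X+\A v$. Dominated convergence also gives
$Pv_n\to-fN(\phi)$ in $\cH$. So $v_n\to v$ in $\cD$ and $v$
solves~\eqref{eq:v}. The weights $\Upsilon^{(n)}\le1$ built from $V_n$ and
$\phi_n$ converge to $\Upsilon_f(\phi)$. Hence~\eqref{eq:red} passes to the
limit for bounded continuous $F$, which suffices.
\end{proof}

\section{The exponential model in the plane}\label{sec:exp}

In this section $M=\R^2$ and $P=m^2-\Delta$ on $\R^4$. The letter $X$ now
denotes the unregularized field $P^{-1}\xi$. Its trace is defined by
$\langle X(0),h\rangle=\xi(P^{-1}(\delta_0\otimes h))$ and has covariance
$\frac1{4\pi}(m^2-\Delta_z)^{-1}$, as in~\eqref{eq:cov}.

Fix an even probability density $\mathfrak{a}\in C^1_c(\R^2)$. For
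$0<\eps\le1$ let $\A_\eps$ be the convolution in $z$ with
$\mathfrak{a}_\eps=\eps^{-2}\mathfrak{a}(\cdot/\eps)$, and let $\A_0$ be the
identity. We put
\[
X_\eps=\A_\eps X,\qquad \eta_\eps=e^{\alpha X_\eps-C_\eps},\qquad
C_\eps=\tfrac12\alpha^2\E X_\eps^2,\qquad \gamma^2=\frac{\alpha^2}{8\pi^2}.
\]
We assume $0<|\alpha|<4\sqrt2\pi$, that is $0<\gamma^2<4$; the case $\alpha=0$
is~\eqref{eq:cov}. We fix exponents such that
\begin{equation}\label{eq:par}
1<p\le2,\qquad \frac1p+\frac1q=1,\qquad
-\frac2q<s<-\frac{\gamma^2}2(p-1),\qquad \ell>4 .
\end{equation}
The interval for $s$ is non-empty exactly when $p<4/\gamma^2$, and we always
have $s>-1$. We write $B^r_\ell$ for the weighted Besov space
$B^r_{p,p,\ell}(\R^4)$ and $\rightharpoonup$ for weak convergence.

Let $\eta=\lim\eta_\eps$ be the Wick exponential of $\alpha X$, constructed in
Lemma~\ref{lem:eta}. A solution of
$P\phi+\alpha g(z)\,{:}e^{\alpha\phi}{:}=\xi$ is by definition a field
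$\phi=X+\bar\phi$ such that
\begin{equation}\label{eq:exp}
P\bar\phi+\alpha g\,e^{\alpha\bar\phi}\eta=0,\qquad\alpha\bar\phi\le0 .
\end{equation}
As in~\cite{ADG21}, the product is the continuous extension of the product with
smooth functions; see Lemmas~\ref{lem:prod} and~\ref{lem:comp}. The regularized
equation is
\begin{equation}\label{eq:expeps}
P\bar\phi_\eps+\A_\eps^2[\alpha g\,e^{\alpha\bar\phi_\eps}\eta_\eps]=0,
\qquad\alpha\bar\phi_\eps\le0 .
\end{equation}
For $0\le g\in C_c^\infty(\R^2)$ the interaction
$U_g=\lim_{\eps\to0}\int g(z)\eta_\eps(0,z)\dd z$ exists in probability
by~(G3). The H{\o}egh-Krohn measure $\kappa_g$ is given by
\[
\int F\dd\kappa_g=Z_g^{-1}\,\E\big[F(X(0))e^{-4\pi U_g}\big],\qquad
Z_g=\E\,e^{-4\pi U_g}>0 .
\]

\begin{theorem}\label{th:main}
Let $0<|\alpha|<4\sqrt2\pi$, assume~\eqref{eq:par} and let $\delta>0$. Suppose
that $0\le g\in C_c^\infty(\R^2)$ or that $g\equiv1$.
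\begin{enumerate}
\item[(i)] Almost surely~\eqref{eq:exp} has exactly one solution $\bar\phi_g$
in $B^{s+2}_\ell$. Every sequence $\eps_n\to0$ has a subsequence along which,
almost surely, any tempered solutions of~\eqref{eq:expeps} converge to
$\bar\phi_g$ in $B^{s+2-\delta}_{\ell+\delta}$.
\item[(ii)] Let $\phi_g=X+\bar\phi_g$. If $g$ has compact support, then the
trace $\phi_g(0)$ has law $\kappa_g$.
\item[(iii)] Let $g_n\in C_c^\infty(\R^2)$, with $0\le g_n\le1$ and $g_n\to1$
pointwise. Then $\bar\phi_{g_n}\to\bar\phi_1$ in $B^{s+2-\delta}_{\ell+\delta}$
almost surely, and $\kappa_{g_n}$ converges weakly on
$B^{-\delta}_{p,p,\ell+\delta}(\R^2)$ to the law $\kappa$ of $\phi_1(0)$. The
law of $\phi_1$ is invariant under the Euclidean group of $\R^4$, and $\kappa$
is invariant under that of $\R^2$.
\end{enumerate}
\end{theorem}

The trace of $\bar\phi_g$ exists by~(B3), since $s+2>2/p$.

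\subsection{The Wick exponential}

\begin{lemma}\label{lem:eta}
As $\eps\to0$, $\eta_\eps$ converges in $L^p(\mathbb{P};B^s_\ell)$ to a
positive measure $\eta$. The map $\xi\mapsto\eta$ commutes with the Euclidean
motions of $\R^4$.
\end{lemma}

\begin{proof}
The covariance of $\alpha X$ at separation $y\in\R^4$ is
$\gamma^2K_0(m|y|)=\gamma^2\log_+(1/|y|)+O(1)$, with $K_0$ the modified Bessel
function. For $\eps'\le\eps$ the density
$\mathfrak{a}_\eps*\mathfrak{a}_{\eps'}$ is $O(\eps^{-2})$ and is supported in
a disc of radius $K\eps$. Treating $|y|\ge2K\eps$ and $|y|<2K\eps$ separately,
we see that the covariance of $\alpha X_\eps$ with $\alpha X_{\eps'}$ is at
most $\gamma^2\log_+(1/|y|)+O(1)$, uniformly in $\eps,\eps'$.

Since $|y|^{-\gamma^2}$ is locally integrable in $\R^4$, dominated convergence
shows that $\E[\langle\eta_\eps,\chi\rangle\langle\eta_{\eps'},\chi\rangle]$
has a limit as $\eps,\eps'\to0$, for each $\chi\in C_c^\infty$. So
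$\langle\eta_\eps,\chi\rangle$ is Cauchy in $L^2(\mathbb{P})$. By~(B2) and
stationarity,
\[
\E\|\eta_\eps-\eta_{\eps'}\|_{B^s_\ell}^p
\lesssim\sum_{j\ge0}2^{jsp}\,\E|\langle\eta_\eps-\eta_{\eps'},\rho_j\rangle|^p .
\]
Each term tends to zero. By~(G2) it is $O(2^{jp(s+\gamma^2(p-1)/2)})$, which is
summable by~\eqref{eq:par}. This proves the convergence. Finally, $\eta$ is
determined by the identities
\[
\E\big[\langle\eta,\chi\rangle e^{\xi(h)-\|h\|^2/2}\big]
=\int\chi\,e^{\alpha P^{-1}h},\qquad\chi,h\in C_c^\infty(\R^4),
\]
which follow from the Cameron--Martin formula and are Euclidean covariant.
\end{proof}

\subsection{The deterministic equation}

Let $\fB$ be the algebra $L^\infty\cap H^1_{\mathrm{loc}}(\R^4)$. We say that
$w_n\to w$ in $\fB$ if the sequence is bounded in $L^\infty$ and in
$H^1_{\mathrm{loc}}$ and converges in $L^1_{\mathrm{loc}}$. Multiplication
respects this convergence, and the mollifications of $w\in\fB$ converge to $w$
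in $\fB$.

\begin{lemma}\label{lem:prod}
For $w\in\fB$ and $\nu\in B^s_\ell$ the formula
$\langle w\nu,\chi\rangle=\langle\nu,\chi w\rangle$ defines a distribution. If
$w_n\to w$ in $\fB$ and $\nu_n\rightharpoonup\nu$ in $B^s_\ell$, then
$w_n\nu_n\to w\nu$ as distributions. If $\mu\in B^s_\ell$ is positive, then
\[
\|w\mu\|_{B^s_\ell}\lesssim\|w\|_\infty\|\mu\|_{B^s_\ell},\qquad
w_1(w_2\mu)=(w_1w_2)\mu,\qquad w\mu\ge0\ \text{ when }w\ge0 .
\]
\end{lemma}

\begin{proof}
Put $\vartheta=-sq/2<1$, and let $w$ be supported in a fixed ball. Its
Littlewood--Paley blocks satisfy
$\|\Delta_jw\|_{L^q}^q\lesssim\|w\|_\infty^{q-2}\|\Delta_jw\|_{L^2}^2$. We
multiply by $2^{-jsq}$, sum over $j$ and use duality, obtaining
\begin{equation}\label{eq:pair}
|\langle\nu,w\rangle|\lesssim\|\nu\|_{B^s_\ell}\|w\|_{B^{-s}_{q,q}}
\lesssim\|\nu\|_{B^s_\ell}\|w\|_\infty^{1-2/q}\|w\|_{H^\vartheta}^{2/q}.
\end{equation}
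Convergence in $\fB$ implies $\chi w_n\to\chi w$ in $H^\vartheta$, so the first
two claims follow. Mollifying $w$ gives the positivity and the inequalities
$\pm w\mu\le\|w\|_\infty\mu$, which imply the norm bound by~(B2). Mollifying
$w_1$ gives the associativity.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $J:\R\to\R$ be smooth, bounded, Lipschitz and monotone. Then $J(u)\in\fB$
for all $u\in B^{s+2}_\ell$. If $u_n\rightharpoonup u$ in $B^{s+2}_\ell$, then
$J(u_n)\to J(u)$ in $\fB$.
\end{lemma}

\begin{proof}
We may assume $0\le J'\le1$. For smooth $u$ and $\chi\in C_c^\infty$ put
$E=\int\chi^2|\nabla J(u)|^2$. An integration by parts and~\eqref{eq:pair} give
\[
E\le\int\chi^2\nabla J(u)\cdot\nabla u
=-\langle\Delta u,\chi^2J(u)\rangle-\int J(u)\nabla(\chi^2)\cdot\nabla u
\lesssim\|u\|_{B^{s+2}_\ell}(1+E)^{1/q}.
\]
As $q>1$, this bounds $E$ in terms of $\|u\|_{B^{s+2}_\ell}$. The bound extends
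to all $u$ by mollification. It remains to note that weak convergence in
$B^{s+2}_\ell$ implies convergence in $L^1_{\mathrm{loc}}$, by~(B1).
\end{proof}

The lemma applies to $e^{-u}$ when $u\ge0$, since the function may be modified
on the negative half-line. With $u=-\alpha\bar\phi$ and $\mu=\alpha^2g\eta$,
equation~\eqref{eq:exp} reads
\begin{equation}\label{eq:u}
Pu=e^{-u}\mu,\qquad0\le u\in B^{s+2}_\ell .
\end{equation}

\begin{lemma}\label{lem:stab}
For positive $\mu\in B^s_\ell$ equation~\eqref{eq:u} has at most one solution.
Suppose that $0\le\mu_n\rightharpoonup\mu$ in $B^s_\ell$, that
$0\le\eps_n\to0$, and that
\begin{equation}\label{eq:un}
Pu_n=\A_{\eps_n}^2[e^{-u_n}\mu_n],\qquad0\le u_n\in B^{s+2}_\ell .
\end{equation}
Then~\eqref{eq:u} has a solution $u$. For all $\delta>0$ we have $u_n\to u$ in
$B^{s+2-\delta}_{\ell+\delta}$ and $u_n(0)\to u(0)$ in
$L^p_{\ell+\delta}(\R^2)$.
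\end{lemma}

\begin{proof}
For smooth $h$ we have $P\log\cosh h\le\tanh(h)\,Ph$, because $\log\cosh$ is
convex and vanishes at zero. By the two previous lemmas this inequality extends
to $h\in B^{s+2}_\ell$. For the difference $h=u-\tilde u$ of two solutions it
gives
\[
P\log\cosh h\le\big[\tanh(u-\tilde u)(e^{-u}-e^{-\tilde u})\big]\mu\le0 .
\]
Since $P^{-1}$ preserves the positivity of tempered distributions,
$\log\cosh h\le0$, and so $h=0$.

For the second part, (B1) and Lemma~\ref{lem:prod} give
$\|u_n\|_{B^{s+2}_\ell}\lesssim\|\mu_n\|_{B^s_\ell}\lesssim1$. Along any
subsequence with a weak limit $u$, the two previous lemmas give
$e^{-u_n}\mu_n\to e^{-u}\mu$. These are positive measures, so applying
$\A_{\eps_n}^2$ does not change the limit. Hence $u$ solves~\eqref{eq:u}. By
uniqueness the whole sequence converges weakly, and we conclude with~(B1)
and~(B3).
\end{proof}

\subsection{Removal of the cut-offs}

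\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:eta} we may pass to a subsequence for which
$\eta_{\eps_n}\to\eta$ in $B^s_\ell$ almost surely. We use twice the following
consequence of~(B1) and~(B2): if $0\le\mu_n\in B^s_\ell$ is a function, then
every tempered function $u_n\ge0$ which solves the equation in~\eqref{eq:un}
belongs to $B^{s+2}_\ell$.

Let $g$ have compact support. Fix $f\in C_c^\infty(\R^2)$ which satisfies H$f$
and equals $1$ near the origin, and put $f_R=f(\cdot/R)$. We apply
Theorem~\ref{th:reg} with $\A=\A_\eps$, $V(y)=e^{\alpha y-C_\eps}$ and the
cut-off $f_R$. We claim that the weight satisfies
\begin{equation}\label{eq:var}
\operatorname{Var}\Upsilon_{f_R}\le K_\eps R^{-2},
\end{equation}
with $K_\eps$ independent of $R$. Indeed, let $V_k,\phi_k,\Upsilon^{(k)}$ be
the approximations in the proof of that theorem. We have $\alpha V_k'\ge0$, and
$P^{-1}\A_\eps^2$ preserves positivity. Hence $\alpha\phi_k\le\alpha X_\eps$
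and $|V_k'(\phi_k)|\le2|\alpha|\eta_\eps$. By~\eqref{eq:der},
$D\Upsilon^{(k)}=4\Upsilon^{(k)}G(f_R'N)$, and $\|G\|\le m^{-2}$ by convexity.
The Poincar\'e inequality in~(G1) now gives
\[
\operatorname{Var}\Upsilon^{(k)}\lesssim\E\|f_R'\,g\,\eta_\eps\|^2
=e^{2C_\eps}\|g\|_{L^2}^2\|f'\|_{L^2}^2\,R^{-2},
\]
because $f_R'=R^{-2}f'(\cdot/R)$. Letting $k\to\infty$ proves~\eqref{eq:var}.

Choose $R_n\to\infty$ with $K_{\eps_n}R_n^{-2}\to0$. Write the solution for
$(\eps_n,R_n)$ as $\phi^n=X_{\eps_n}-u_n/\alpha$, and call its weight
$\Upsilon_n$. Then $u_n\ge0$, and $u_n$ satisfies~\eqref{eq:un} with
$\mu_n=\alpha^2f_{R_n}g\eta_{\eps_n}$. Almost surely these measures are bounded
in $B^s_\ell$ and converge to $\alpha^2g\eta$ as distributions, hence weakly.
Lemma~\ref{lem:stab} gives the existence and uniqueness of $\bar\phi_g$, which
is measurable as an almost sure limit. It also shows that
$\phi^n(0)\to\phi_g(0)$ as distributions. Formula~\eqref{eq:red} reads
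\[
\E\big[F(\phi^n(0))\Upsilon_n\big]
=\E\Big[F(X_{\eps_n}(0))\exp\Big(-4\pi\int g(z)\eta_{\eps_n}(0,z)\dd z\Big)\Big].
\]
With $F=1$ we get $\E\Upsilon_n\to Z_g$, so $\Upsilon_n\to Z_g$ in
$L^2(\mathbb{P})$ by~\eqref{eq:var}. For a bounded continuous cylinder function
$F$ the limit is therefore $Z_g\,\E F(\phi_g(0))=Z_g\int F\dd\kappa_g$. This
proves~(ii).

Let $g_n$ be as in~(iii). By~(B2) and dominated convergence,
$g_n\eta\rightharpoonup\eta$. Lemma~\ref{lem:stab} with $\eps_n=0$ gives the
existence and uniqueness of $\bar\phi_1$, and the convergence of
$\bar\phi_{g_n}$ and of its trace. The free field $X(0)$ belongs to
$B^{-\delta}_{p,p,\ell+\delta}(\R^2)$, so $\phi_{g_n}(0)\to\phi_1(0)$ almost
surely in this space. By~(ii), $\kappa_{g_n}\to\kappa$. By uniqueness and
Lemma~\ref{lem:eta} the map $\xi\mapsto\bar\phi_1$ commutes with Euclidean
motions, so the law of $\phi_1$ is invariant. The motions of the $z$-plane also
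commute with the trace, so $\kappa$ is invariant. This proves~(iii).

The convergence claimed in~(i) is Lemma~\ref{lem:stab} with
$\mu_n=\alpha^2g\eta_{\eps_n}$. Solutions of~\eqref{eq:expeps} do exist: keep
$\eps$ fixed in the two limits above and take weak limit points as in the proof
of that lemma.
\end{proof}

\section{A counterexample for non-convex potentials}\label{sec:counter}

We return to the notation of Section~\ref{sec:reg}. Assume H$f$ and H$\A$, and
suppose that
\begin{equation}\label{eq:compact}
M\text{ is compact of mass }1,\qquad g=1,\qquad\fL1=0,\qquad\A1=1,\qquad
\|\A\|=1 .
\end{equation}
One example is a single point, which is the setting of~\cite{ADG20}. Another is
$M=\mathbb{T}^d$ with $\fL=-\Delta_z$ and $\A=(1-\Delta_z)^{-d}$, which
satisfies the assumptions of~\cite[Theorem~8]{ADG21}. Under~\eqref{eq:compact}
the condition on $V''$ in Theorem~\ref{th:reg} is $\inf V''>-\lambda_f$.

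\begin{theorem}\label{th:counter}
For every $\delta>0$ there is a positive smooth function $V$, constant outside
a compact set and with $V''\ge-\lambda_f-\delta$, which has the following
property. For no weak solution $\phi$ of~\eqref{eq:spde} is there a constant
$c$ such that
\begin{equation}\label{eq:false}
\E\big[F(\phi(0))\Upsilon_f(\phi)\big]
=c\,\E\big[F(X(0))e^{-4\pi\V(X(0))}\big]
\quad\text{for all bounded Borel }F .
\end{equation}
\end{theorem}

Adding a constant to $V$ multiplies both sides of~\eqref{eq:false} by the same
factor, so we may ignore the positivity of $V$. We first show that the tail of
$\phi(0)$ determines $c$. We then construct a forcing near which every solution
has too large a weight.

\begin{lemma}\label{lem:c}
If $V$ is smooth and constant outside a compact set, then~\eqref{eq:false}
implies $c=1$.
\end{lemma}

\begin{proof}
We may take $V\in C_c^\infty(\R)$. By~\eqref{eq:sup} and~\eqref{eq:v},
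$|\phi-X|$ has a deterministic bound. So $V(\phi)$ and $V'(\phi)$ vanish where
$|X|>K$, for some constant $K$. Let $\cG$ be the Green function of $m^2-\Delta$
on $\R^2$, and let $C=\cG*\cG$. Since $\cG$ is radially decreasing,
$C(x)\ge\cG(x)\int_{|y|\le|x|}\cG(x-y)\dd y\gtrsim\cG(x)$ for $|x|\ge1$. Thus
$f\cG/C$ is integrable.

By monotone convergence we may use
$F(\omega)=e^{k\int\omega}/\E e^{k\int X(0)}$, with $k>0$,
in~\eqref{eq:false}. By~\eqref{eq:v} and~\eqref{eq:compact},
\[
F(\phi(0))\Upsilon_f(\phi)=F(X(0))
\exp\iint\big(4f'V(\phi)-k\,\cG fV'(\phi)\big)\dd x\dd z .
\]
Under the measure $F(X(0))\dd\mathbb{P}$ the field $Y=X-kC$ has the original
law of $X$. The integrand above vanishes unless $kC\le K+|Y|$. After enlarging
$K$ we obtain
\[
\E e^{-\Theta_k}\le c\,\E e^{-4\pi\V(X(0)+kC(0))}\le\E e^{\Theta_k},
\]
where
\[
\Theta_k=K\iint\Big(|f'|+\frac{f\cG}{C}\Big)(K+|X|)\,
\mathbf{1}_{\{kC\le K+|X|\}}\dd x\dd z .
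\]
Jensen's inequality gives $\E e^{\Theta_0}<\infty$, and $\Theta_k\downarrow0$
as $k\to\infty$. Hence the outer terms tend to $1$, while the middle one tends
to $c$.
\end{proof}

\begin{lemma}\label{lem:profile}
For every small $\delta>0$ there are a smooth function $U$, constant outside a
compact set, with $U(0)=0$ and $U''\ge-\lambda_f-\delta$, and a function
$u_*\in H^2(\R^2)$ with $u_*(0)=0$, such that
\begin{equation}\label{eq:coer}
\int\big(|\nabla h|^2+m^2h^2+f\,[U'(u_*+h)-U'(u_*)]\,h\big)\dd x
\gtrsim\|h\|^2\qquad\text{for all }h\in H^1(\R^2),
\end{equation}
and such that $\xi_*=(m^2-\Delta)u_*+fU'(u_*)$ satisfies
\begin{equation}\label{eq:I}
I:=\tfrac12\|\xi_*\|^2-4\int f'U(u_*)\dd x<0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_f$. Since $f$ vanishes at infinity, the infimum which
defines $\lambda$ is attained, and $L_0=m^2-\Delta-\lambda f\ge0$ has essential
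spectrum $[m^2,\infty)$. So $0$ is an isolated simple eigenvalue of $L_0$. Its
eigenfunction $\psi$ is positive and radial, and decays exponentially together
with its gradient. Put $u_*=x_1\psi$, normalized by $\max u_*=1$. Then
$L_0u_*=-2\partial_1\psi$.

Let $A=\int f\psi^2$. Choose a smooth even function $\beta\ge0$, non-decreasing
on $\R_+$ and zero on $[0,\frac9{10}]$, with $\int f\psi^2\beta(u_*)=4A$. On
$[-1,1]$ define
\[
U(y)=W(y)-\tfrac12\lambda y^2,\qquad W''=\delta(\beta-1),\qquad W(0)=W'(0)=0 .
\]
For small $\delta$ both $U'(1)$ and $U''(1)$ are negative. We can therefore
extend $U$ to a smooth even function which is constant near infinity and
satisfies $U''\ge U''(1)$ outside $[-1,1]$. We extend $W$ accordingly.

We have $W''\ge-\delta$ everywhere, and $W''(y')\ge W''(y)$ if $|y|\le1$ and
$|y'|\ge|y|$. Hence the left-hand side of~\eqref{eq:coer} is at least
\[
\langle h,L_0h\rangle+\delta Q(h),\qquad
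Q(h)=\int fh^2\big(\beta(u_*)\mathbf{1}_{\{hu_*>0\}}-1\big)\dd x .
\]
Both terms are positively homogeneous of degree two, so we may assume
$\|h\|=1$. The functional $Q$ is continuous on $L^2$, and $Q(\pm\psi)=A$ by the
symmetry $x_1\mapsto-x_1$. Thus $Q$ has a positive lower bound near
$\pm\psi/\|\psi\|$. On the rest of the unit sphere $\langle h,L_0h\rangle$ has
a positive lower bound and $Q\ge-1$. This proves~\eqref{eq:coer} for small
$\delta$.

Since $\xi_*=-2\partial_1\psi+fW'(u_*)$, we have
\[
I=2\Big(\|\partial_1\psi\|^2+\lambda\int f'u_*^2\Big)
-2\int fW'(u_*)\partial_1\psi-4\int f'W(u_*)+O(\delta^2).
\]
Differentiating $L_0\psi=0$ gives $L_0\partial_1\psi=2\lambda f'u_*$. Pairing
this with $u_*$ shows that the first bracket vanishes. Away from the origin
$2f'=\operatorname{div}(xf/|x|^2)$, and
$x\cdot\nabla u_*=u_*+|x|^2\partial_1\psi$. As $W(u_*)=O(|x|^2)$, we may
integrate by parts in the last integral, which gives
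\[
I=2\int f\,\frac{u_*W'(u_*)}{|x|^2}+O(\delta^2).
\]
For $0\le y\le1$ we have
$\int_0^y\beta\le(y-\frac9{10})_+\beta(y)\le\frac y{10}\beta(y)$. So
$yW'(y)\le\delta y^2(\frac1{10}\beta(y)-1)$ on $[-1,1]$, and
\[
I\le2\delta\int f\psi^2\frac{x_1^2}{|x|^2}\Big(\frac{\beta(u_*)}{10}-1\Big)
+O(\delta^2)\le2\delta\Big(\frac4{10}-\frac12\Big)A+O(\delta^2).
\]
This is negative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We may assume that $\delta$ is small. Take $U,u_*,\xi_*$ from
Lemma~\ref{lem:profile}, and regard $u_*$ and $\xi_*$ as functions on
$\R^2\times M$. Put $V(y)=\eps^{-2}U(\eps y)$, and suppose that a weak solution
satisfies~\eqref{eq:false}. Let $u=\eps\phi$. Lemma~\ref{lem:c} and the choice
$F=e^{4\pi\V}$ give
\[
\E\,e^{S/\eps^2}=1,\qquad
S=4\pi\int_MU(u(0,z))\dd z+4\iint f'U(u)\dd x\dd z .
\]
Let $\mathbb{Q}$ be the measure with density proportional to
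$e^{\xi(\xi_*)/\eps}$. Its relative entropy is $\|\xi_*\|^2/(2\eps^2)$, so
Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\E_{\mathbb{Q}}S\le\tfrac12\|\xi_*\|^2 .
\end{equation}

Under $\mathbb{Q}$ the field $Y=\eps X-P^{-1}\xi_*$ has the original law of
$\eps X$. Put $w=\eps v-u_*+P^{-1}\xi_*$ and $h=\A w$. Then
\[
u=u_*+Y+h,\qquad Pw+f\A[U'(u_*+Y+h)-U'(u_*)]=0 .
\]
We pair the equation with $w$ and use
$\langle w,Pw\rangle\ge\langle h,(m^2-\Delta_x)h\rangle$. Since $U'$ is
Lipschitz, \eqref{eq:coer} applied for each $z$ gives $\|h\|\lesssim\|fY\|$.
The equation and~\eqref{eq:sup} then give
$\|h\|_\infty\lesssim\|Pw\|\lesssim\|fY\|$, with constants independent of
$\eps$ and of the solution. Therefore $\E_{\mathbb{Q}}|u-u_*|\lesssim\eps$
uniformly on $\R^2\times M$. As $U(u_*(0))=0$, we obtain
\[
\E_{\mathbb{Q}}S=4\int f'U(u_*)\dd x+O(\eps).
\]
For small $\eps$ this is incompatible with~\eqref{eq:jensen} and~\eqref{eq:I}.
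\end{proof}

\begin{remark}
Parisi and Sourlas~\cite{PS82} already warned that multiple solutions may spoil
the reduction. The supersymmetric integral counts each solution with the sign
of a Jacobian determinant. Theorem~\ref{th:counter} does not contradict
identities for this signed count. It shows that the count cannot always be
replaced by a probability measure on the solutions.
\end{remark}

\appendix
\section{Besov spaces and Gaussian fields}\label{app}

We write $L^p_\ell(\R^n)$ for the space with norm
$\|(1+|y|^2)^{-\ell/2}u\|_{L^p}$. The space $B^r_{p,p,\ell}(\R^n)$ has the norm
$(\sum_{j\ge-1}2^{jrp}\|\Delta_ju\|_{L^p_\ell}^p)^{1/p}$, where the $\Delta_j$
are the Littlewood--Paley blocks. For $1<p<\infty$ we use the following
facts~\cite{T2,T3,Rychkov}.

\begin{description}
\item[(B1)] The space $B^r_\ell$ is reflexive, and $P$ maps $B^{r+2}_\ell$
isomorphically onto it. Convolutions with probability measures supported in a
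fixed ball are uniformly bounded on it, and mollifications converge. The
embedding $B^r_\ell\subset B^{r-\delta}_{\ell+\delta}$ is compact for
$\delta>0$, and $B^r_\ell\subset L^p_\ell\cap W^{1,p}_{\mathrm{loc}}$ for
$r>1$. The dual of $B^r_{p,p,\ell}$ is $B^{-r}_{q,q,-\ell}$.

\item[(B2)] Let $\rho\in C_c^\infty(\R^4)$ be an even probability density and
$\rho_j=2^{4j}\rho(2^j\cdot)$. For $s<0$ an equivalent norm on $B^s_\ell$ is
$(\sum_{j\ge0}2^{jsp}\|\rho_j*\nu\|_{L^p_\ell}^p)^{1/p}$. In particular
$\pm\nu\le\mu$ implies $\|\nu\|_{B^s_\ell}\lesssim\|\mu\|_{B^s_\ell}$.

\item[(B3)] For $r>2/p$ the restriction $u\mapsto u(0,\cdot)$ extends to a
bounded map from $B^r_\ell$ to $L^p_\ell(\R^2)$.
\end{description}

We also use three facts about Gaussian fields.

\begin{description}
\item[(G1)] A square integrable functional $\Phi$ of the white noise which is
almost surely $C^1$ along $\cH$, with square integrable gradient, belongs to
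$\mathbb{D}^{1,2}$, and its gradient is $D\Phi$~\cite{Sugita}. On
$\mathbb{D}^{1,2}$ one has
$\operatorname{Var}\Phi\le\E\|D\Phi\|^2$~\cite{Nualart}.

\item[(G2)] Let $Y$ be a continuous centered Gaussian field on $\R^n$ with
$\E[Y(y)Y(y')]\le\gamma^2\log_+(1/|y-y'|)+K$, and let $1<p<2n/\gamma^2$. For
every ball $B$ of radius $r\le1$,
\[
\E\Big(\int_Be^{Y-\E Y^2/2}\Big)^p\le C(n,\gamma,p,K)\,
r^{np-\gamma^2p(p-1)/2}.
\]
This is Kahane's convexity inequality combined with the scaling of the moments
of multiplicative chaos; see~\cite{Kahane} and~\cite[Section~2]{RV}.

\item[(G3)] Let $Y$ be a centered Gaussian field on $\R^2$ whose covariance is
$\gamma^2\log(1/|z-z'|)$ plus a continuous function, with $\gamma^2<4$. Put
$Y_\eps=\mathfrak{a}_\eps*Y$. For $g\in C_c(\R^2)$ the integrals
$\int ge^{Y_\eps-\E Y_\eps^2/2}$ converge in probability to a finite limit,
which does not depend on $\mathfrak{a}$~\cite{Ber}. We apply this to
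$Y=\alpha X(0)$.
\end{description}

\end{document}
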